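\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newcommand\pa{\partial}
\newcommand\bbR{\mathbb R}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\CI{{\mathcal C}^{\infty}}
\newcommand\fm{\mathfrak m}
\newcommand\fw{\mathfrak w}
\newcommand\bbeta{\bar\beta}
\newcommand\e{\epsilon}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Wright-Fisher Heat Kernel in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
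\maketitle

\begin{abstract}
We find the short time asymptotics of the heat kernel of a generalized Kimura
operator on a compact manifold with corners, uniformly up to the boundary strata
of every codimension. The drift need only be weakly inward pointing, so the
mutation rates may vary along a face and vanish on any closed part of it. We show
that the transition probability has a density on each stratum, and away from the
cut locus we give a formula for this density, with an error that is
$O(t^{1-\e})$ times an explicit majorant. If each rate is either positive or
identically zero, the error is a relative one, and sharp two-sided bounds follow.
For the multi-allele Wright-Fisher model, with arbitrary mutation and selection,
the formula holds at all pairs of points of the closed simplex. We also
determine, with no further assumption on the rates, the stationary measures, the
null-space, the limit as $t\to\infty$, and the space on which the adjoint
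semi-group is strongly continuous.
\end{abstract}

\section{Introduction}
Let $P$ be a compact connected manifold with corners, of dimension $n$ and with
faces $H_1,\dots,H_N$. Let $L$ be a second order operator on $P$ with smooth real
coefficients and $L1=0$, and write
$\langle df,dh\rangle=\frac12(L(fh)-fLh-hLf)$ for its symbol. We assume that the
faces have defining functions $r_i\geq0$ for which
\begin{equation}\label{hyp1}
\langle dr_i,df\rangle\in r_i\,\CI(P)\ \text{ for all }f\in\CI(P),\qquad
\langle dr_i,dr_i\rangle-r_i\in r_i^2\,\CI(P),
\end{equation}
that the symbol induces a positive definite form on every open stratum, the
interior included, and that
\begin{equation}\label{hyp2}
b_i:=Lr_i|_{H_i}\geq0 .
\end{equation}
These are the generalized Kimura operators of Epstein and Mazzeo~\cite{EM2}, and
the functions $b_i$ are their \emph{weights}. The guiding example is the
Wright-Fisher operator for $n+1$ alleles,
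\begin{equation}\label{WF}
\sum_{i,j}x_i(\delta_{ij}-x_j)\pa_{x_i}\pa_{x_j}+
\sum_i\Big[\sum_{j\neq i}(\mu_{ji}x_j-\mu_{ij}x_i)
+x_i\Big(f_i-\sum_jx_jf_j\Big)\Big]\pa_{x_i},
\end{equation}
on the simplex $\{x_i\geq0,\ \sum x_i=1\}$. Here $\mu_{ji}\geq0$ is the rate of
mutation from type $j$ to type $i$, the $f_i(x)$ are smooth fitness functions,
and $b_i=\sum_{j\neq i}\mu_{ji}x_j$.

When $n=1$, the behavior of the heat kernel as $t\to0$ was obtained, up to the
endpoints, by Epstein and Mazzeo~\cite{EM1}, and for zero weights also by Chen and
Stroock~\cite{CS}. The first of these papers was meant as a step toward the same
questions in higher dimensions. The monograph~\cite{EM2} constructs the
semi-group in general. It also identifies the obstacles to a precise description
of the kernel: the corners, the variation of the indicial roots along a face, and
the change in the nature of the kernel where a weight vanishes.

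Later work has dealt with these in part. There is a microlocal construction when
$\pa P$ is smooth~\cite{EM3}. For positive weights there are Gaussian upper
bounds, and in some cases lower bounds, with unspecified constants in the
exponent~\cite{EM4}. The operator is called \emph{clean} if each weight is either
strictly positive or identically zero. For clean operators Epstein and
Pop~\cite{EP}, extending Shimakura~\cite{Shi}, showed that the transition
probability is a sum of densities on strata. They point out that without
cleanness the singularities of the kernel, the null-space and the stationary
measures are not understood. The operator~\eqref{WF} fails to be clean as soon as
some allele can arise from one type but not from another. Finally, two-sided
bounds with the exact exponent are known for the Jacobi operator on the simplex,
where the weights are positive constants and there is no selection. They are due
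to Nowak, Sj\"ogren and Szarek~\cite{NSS,NSS2} when $b_i\geq\frac12$ or $n=1$, and
to Hanrahan~\cite{Han} in general, and they rest on product formul\ae\ for
orthogonal polynomials.

In this paper we find the asymptotics of the kernel for every generalized Kimura
operator. Let $d$ be the distance defined by the symbol, and $\sigma$ the sum of
the Riemannian measures of all the strata. We prove that
$e^{tL}f(x)=\int q_t(x,y)f(y)\,d\sigma(y)$, and that $q_t(x,y)$ vanishes unless
$b_i(y)=0$ for each face containing $y$. Away from the cut locus, and uniformly up
to all corners,
\begin{equation}\label{main}
q_t(x,y)=\frac{e^{-d(x,y)^2/4t}}{(4\pi t)^{n/2}}
\Big[A(x,y)\prod_{i=1}^Ng_i+O(t^{1-\e})\prod_{i=1}^Nm_i\Big].
\end{equation}
Here $A$ is the classical amplitude, $g_i$ is an explicit contour integral, and
$m_i$ is an elementary majorant for $g_i$. For clean operators the error is
$O(t^{1-\e})$ relative to the leading term. On the simplex no pair of points is
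excluded. The factor $g_i$ depends on the values of $b_i$ along the whole geodesic
from $y$ to $x$, so it cannot be obtained by freezing the coefficients.

Formula~\eqref{main} is the analogue for these operators of the leading term of
Minakshisundaram and Pleijel~\cite{MP}; we do not construct the higher terms.
Several ingredients are classical. The spherical geometry of~\eqref{WF} is
described in~\cite{AS}, and formal ray expansions with boundary layers were used
in population genetics by Tier and Keller~\cite{TK}. The function $g_i$ is
essentially the transition density of a squared Bessel process whose dimension
depends on time, see~\cite{Mag}, and a Sturm-Liouville equation enters it much as
in~\cite{PY}. The new points are an exactly solvable model problem along each
geodesic, and a super-solution that absorbs the errors uniformly as the weights
tend to zero. With these, the maximum principle takes the place of the Neumann
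series of~\cite{EM1}.

The paper is organized as follows. In \S~\ref{s.geom} we reflect $P$ across its
faces and study the geodesics of the resulting closed manifold, and in
\S~\ref{s.max} we collect some consequences of the maximum principle. The model
problem is derived in \S~\ref{s.model} and solved in \S~\ref{s.sol}. The terms it
omits are estimated in \S~\ref{s.pert}. These pieces are put together in
\S~\ref{s.kernel}, where the main results appear as Theorems~\ref{t.main}
and~\ref{t.clean}. We treat the limit $t\to\infty$ in \S~\ref{s.long} and the
adjoint semi-group in \S~\ref{s.adj}. Two computations with special functions are
left to the appendix.

\begin{remark}[Notation]
For $x,y\in P$ we put $x_i=r_i(x)$ and $y_i=r_i(y)$. The stratum $\Sigma_I$ is the
set where $r_i=0$ exactly for $i\in I$, so $\Sigma_\emptyset$ is the interior.
Each $b_i$ is extended to a smooth non-negative function on $P$. We take the
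extension to be positive if the weight is positive, and zero if the weight is
identically zero. Differential operators act in $x$. We write $f\asymp h$ if
$h/C\leq f\leq Ch$, and we fix $\alpha=1/(12N)$.
\end{remark}

\section{Square root variables and geodesics}\label{s.geom}
Near a point of $\Sigma_{\{1,\dots,k\}}$ choose coordinates $(r_1,\dots,r_k,w)$,
and set $\rho_i=\sqrt{r_i}$ and $\pa_i=\pa/\pa\rho_i$. By~\eqref{hyp1},
\begin{equation}\label{local}
L=\frac14\sum_{i\leq k}\Big(\pa_i^2+\frac{2b_i-1}{\rho_i}\,\pa_i\Big)+L',
\end{equation}
where $L'$ is a polynomial of degree two in the $\rho_i\pa_i$ and $\pa_w$, with
coefficients in $\CI(P)$. The functions $(\rho_1,\dots,\rho_k,w)$ are coordinates
on the closed manifold
\[
M=\{(x,\rho)\in P\times\bbR^N:\ \rho_i^2=r_i(x)\text{ for all }i\}.
\]
The reflections $\rho_i\mapsto-\rho_i$ generate a finite group acting on $M$. We
identify $P$ with the fundamental domain where all $\rho_i\geq0$. By Whitney's
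theorem on even functions, $\CI(P)$ is the space of invariant smooth functions on
$M$.

It follows from~\eqref{local} that the symbol of $L$ is dual to a smooth invariant
Riemannian metric on $M$. Along $\{\rho_i=0\}$ the vector $2\nabla\rho_i$ is a unit
normal. Let $d$ be the distance and $\Delta$ the Laplacian. Let $\sigma$ be the
measure on $P$ whose restriction to each $\Sigma_I$ is the induced Riemannian
measure, or counting measure in dimension zero. The operators $\Delta$ and
$\nabla\log r_j$ have smooth coefficients on $P$, and on $H_i$ we have
$\Delta r_i=\frac12$ and $(\nabla\log r_j)r_i=\delta_{ij}$. Hence
\begin{equation}\label{split}
L=\Delta+V+\sum_{i=1}^N\big(b_i-\tfrac12\big)\nabla\log r_i ,
\end{equation}
where $V$ is tangent to every face, and so lifts to a smooth invariant vector
field on $M$.

Let $\Omega$ be the open set of $(x,y)\in P\times P$ such that $x$ is not in the
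cut locus of $y$ in $M$. For such a pair, $\gamma:[0,1]\to M$ is the minimizing
geodesic with $\gamma(0)=y$ and $\gamma(1)=x$.

\begin{lemma}\label{l.geo}
There are smooth invariant tensors $\Theta_i$ on $M$ such that, along any geodesic,
$\rho_i\circ\gamma$ solves
\begin{equation}\label{jacobi}
J''+\Theta_i(\gamma',\gamma')J=0 .
\end{equation}
If $(x,y)\in\Omega$, then $\gamma$ lies in $P$, and the solution $S$
of~\eqref{jacobi} with $S(0)=0$, $S'(0)=1$ is positive on $(0,1]$.
\end{lemma}
\begin{proof}
On $\{\rho_i=0\}$ the purely tangential and purely normal components of
$\Hess\rho_i$ vanish because $\rho_i$ is odd. The mixed components vanish because
$|\nabla\rho_i|$ is constant there. Thus $\Hess\rho_i=-\rho_i\Theta_i$, which
gives~\eqref{jacobi}. The folding map $(x,\rho)\mapsto(x,|\rho_1|,\dots,|\rho_N|)$
preserves the length of a geodesic, so a unique minimizer between points of $P$
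lies in $P$.

Suppose that $\gamma\not\subset H_i$. Then $\rho_i\circ\gamma$ is a non-trivial
non-negative solution, and so is positive on $(0,1)$. It does not vanish at both
ends, since the reflection of $\gamma$ would then be a second minimizer. Sturm's
separation theorem shows that $S>0$ on $(0,1]$.

If $\gamma\subset H_i$, vary its initial velocity in the normal direction. The
resulting Jacobi field is normal to $H_i$, by symmetry. Differentiating the
equation for $\rho_i\circ\gamma$ shows that its normal component is a non-zero
multiple of $S$. Since there are no conjugate points, $S>0$ on $(0,1]$.
\end{proof}

Fix a face, and drop the index $i$. Let $J_0,J_1$ be the solutions
of~\eqref{jacobi} with $J_0(0)=J_1(1)=1$ and $J_0(1)=J_1(0)=0$. By the lemma,
applied to $\gamma$ and to its reverse, $j_0=J_0/(1-s)$ and $j_1=J_1/s$ are smooth
and positive on $[0,1]$. We set
\begin{gather*}
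a=J_1'(0)=-J_0'(1)>0,\qquad \kappa=J_1'(1),\\
\beta(s)=b(\gamma(s)),\qquad\beta_0=b(y),\qquad\beta_1=b(x).
\end{gather*}
The two expressions for $a$ agree because the Wronskian is constant. On the
diagonal $a=\kappa=1$.

Put $\phi=d^2/4$ and $\cT=2\nabla\phi$, so that $\cT h(x,y)$ is the derivative of
$h(\gamma(s),y)$ at $s=1$. Since $\rho(\gamma(s))=\rho(y)J_0+\rho(x)J_1$ and
$a(\gamma(s),y)=s/S(s)$, we have
\begin{equation}\label{transp}
\cT\phi=2\phi,\qquad\cT\rho=\kappa\rho(x)-a\rho(y),\qquad\cT a=(1-\kappa)a .
\end{equation}

We call a function on $\Omega$ \emph{slow} if it extends smoothly to an invariant
neighborhood of $\Omega$ in $M\times M$, and is unchanged when the same reflection
is applied to $x$ and $y$. Thus $\phi$, $a$ and $\kappa$ are slow. So is the Banach
space valued function
\[
p=(\beta',j_0,j_1)\in\cC^0([0,1])^3 ,
\]
which, together with $\beta_0$, determines $a$, $\beta$, $J_0$ and $J_1$. If $h$
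is slow, then $\pa_ih$ vanishes where $\rho_i(x)=\rho_i(y)=0$, and therefore
\begin{equation}\label{slow}
\pa_ih=\rho_i(x)h'+\rho_i(y)h'',
\end{equation}
with $h',h''$ smooth in the coordinates of $M\times M$.

\section{Consequences of the maximum principle}\label{s.max}
We take the following facts from~\cite{EM2}. For $f\in\CI(P)$ the problem
$\pa_tu=Lu$, $u(0)=f$, has a unique solution in $\CI([0,\infty)\times P)$; this is
Theorem~10.0.2 there, applied to $u-f$ in H\"older spaces of every order. The
solution operators extend to a strongly continuous, positivity preserving
semi-group $\cQ_t$ on $\cC^0(P)$, with $\cQ_t1=1$. We write $\cQ_t(x,dy)$ for the
transition probabilities. Since $\CI(P)$ is dense and invariant, it is a core for
the generator.

Let $\cD$ be the space of functions on $P$ that are smooth in the variables
$(\rho,w)$ and satisfy the Neumann conditions $\pa_if=0$ on $H_i$. For $f\in\cD$
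the function $Lf$ is continuous, and on $H_i$ the $i$th summand in~\eqref{local}
gives $\frac12b_i\pa_i^2f$. Hence $Lf\leq0$ at a maximum of $f$, and so
$\|f\|_\infty\leq\|(1-L)f\|_\infty$. Because $(1-L)\CI(P)$ is dense, this shows
that $\cD$ lies in the domain of the generator. Suppose that $f(t)\in\cD$ depends
smoothly on $t>0$, and tends uniformly to $f(0)$. Differentiating $\cQ_{t-s}f(s)$
gives
\begin{equation}\label{duhamel}
f(t)=\cQ_tf(0)+\int_0^t\cQ_{t-s}(\pa_s-L)f(s)\,ds ,
\end{equation}
where the integral may be improper at $0$.

We shall approximate $L$ by
\[
L^\delta=L+\delta\sum_i\nabla\log r_i,\qquad 0\leq\delta\leq1 .
\]
This has the same metric and the same $V$ as $L$, and weights $b_i+\delta$.
By~\eqref{duhamel} its semi-group satisfies $\cQ^\delta_tf\to\cQ_tf$ uniformly as
$\delta\to0$, first for smooth and then for continuous $f$. \emph{All the estimates
that precede Theorem~\ref{t.main} hold for $L^\delta$ with constants independent of
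$\delta$.}

\begin{lemma}\label{l.nomass}
If $\delta>0$ and $x\in P$, then $\cQ_t^\delta(x,\pa P)=0$ for almost every $t$.
\end{lemma}
\begin{proof}
The functions $f_j=(1-e^{-jr_i})/j$ tend uniformly to zero, while $L^\delta f_j$
tends boundedly to $(b_i+\delta)1_{H_i}$. Let $j\to\infty$ in
$\cQ_t^\delta f_j-f_j=\int_0^t\cQ_s^\delta L^\delta f_j\,ds$.
\end{proof}

The next lemma is a form of the exponential weight method of Davies~\cite{Dav}.
\begin{lemma}\label{l.exp}
For each $\eta>0$ there is a $C$ such that, for all $x\in P$ and $\lambda,t\geq0$,
\[
\int e^{\lambda d(x,z)}\cQ_t(x,dz)\leq e^{\lambda^2t+C\lambda t+\lambda\eta}.
\]
\end{lemma}
\begin{proof}
The invariant extension of $d(x,\cdot)|_P$ to $M$ is $1$-Lipschitz. Smoothing,
rescaling and averaging it gives $f\in\CI(P)$ with $|\nabla f|\leq1$ and
$|f-d(x,\cdot)|<\eta/2$. Finitely many such $f$ serve for all $x$. Since
$Le^{\lambda f}\leq(\lambda^2+C\lambda)e^{\lambda f}$, we have
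$\cQ_te^{\lambda f}\leq e^{(\lambda^2+C\lambda)t}e^{\lambda f}$.
\end{proof}

\section{Reduction to model problems along geodesics}\label{s.model}
Let $y$ be an interior point, and put $E=(4\pi t)^{-n/2}e^{-\phi/t}$. Since
$|\nabla\phi|^2=\phi$,
\begin{equation}\label{conj}
(\pa_t-L)(Eu)=E\Big[\pa_tu+\frac1t\Big(\cT+L\phi-\frac n2\Big)u-Lu\Big].
\end{equation}
To each face we attach the scaled variables
\[
Z_i=\frac{a_i\rho_i(x)\rho_i(y)}{t},\qquad Y_i=\frac{y_i}{t},
\]
and we look for $u$ of the form
\begin{equation}\label{ansatz}
u=A(x,y)\prod_{i=1}^Ng_i(Z_i,Y_i,p_i),
\end{equation}
with $A$ slow. The function $g_i$ may also depend on the constant $\beta_0=b_i(y)$.
From~\eqref{split} and~\eqref{transp},
\[
(t\pa_t+\cT)Z_i=-a_i^2Y_i,\qquad
L\phi=(\Delta+V)\phi+\sum_i\big(b_i(x)-\tfrac12\big)
\Big(\kappa_i-\frac{a_i^2Y_i}{Z_i}\Big).
\]
Let
\[
\cB_b=\frac14\Big(\pa_Z^2+\frac{2b-1}{Z}\pa_Z\Big)=\xi\pa_\xi^2+b\pa_\xi,
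\qquad\xi=Z^2 ;
\]
this is the model operator of~\cite{EM1}. Write $\cB^{(i)}$ for $\cB_{b_i(x)}$
acting in $Z_i$. Substituting into~\eqref{conj} gives the exact identity
\begin{equation}\label{exact}
(\pa_t-L)(Eu)=E\Big[\frac{u^\sharp}{t}-Lu+\frac1t\sum_ia_i^2Y_i\cB^{(i)}u\Big],
\end{equation}
where
\begin{equation}\label{sharp}
u^\sharp=\Big[\cT A+\Big((\Delta+V)\phi-\frac n2\Big)A\Big]\prod_ig_i
+A\sum_i(\cM g_i)\prod_{j\neq i}g_j
\end{equation}
and $\cM$ is the operator
\begin{equation}\label{model}
\begin{split}
\cM g&=\big(\cT-Y\pa_Y+(\beta_1-\tfrac12)\kappa\big)g
-a^2Y\Big(\cB_{\beta_1}+\pa_Z+\frac{\beta_1-\frac12}{Z}\Big)g\\
&=e^{-2Z}\big[\cT-Y\pa_Y+(\beta_1-\tfrac12)\kappa-a^2Y(\cB_{\beta_1}-1)\big]e^{2Z}g .
\end{split}
\end{equation}
In~\eqref{model} the variables $Z$ and $Y$ are independent, and $\cT$ acts only
through $p$.

We shall see that the last two terms in~\eqref{exact} nearly cancel. The first
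term in~\eqref{sharp} vanishes for the positive slow function
\begin{equation}\label{ampl}
A(x,y)=\exp\Big(-\int_0^1\Big((\Delta+V)\phi-\frac n2\Big)(\gamma(s),y)\,
\frac{ds}{s}\Big).
\end{equation}
It remains to solve the model problem $\cM g=0$, one face at a time.

\section{Solutions and super-solutions for the model operator}\label{s.sol}
For $\zeta$ off the closed negative real axis, put $J=J_0+\zeta J_1$ and
\[
\Phi(\zeta)=\exp\Big(-\int_0^1\beta(s)\frac{J'(s)}{J(s)}\,ds\Big).
\]
An integration by parts shows that
\begin{equation}\label{B}
\Phi(\zeta)=\zeta^{-\beta_0}B(1/\zeta),\qquad
B(\eta)=\exp\int_0^1\beta'\log(\eta J_0+J_1)\,ds .
\end{equation}
Let $\Lambda_0$ be the upward oriented contour made of the rays
$\{\arg\omega=\pm\frac{3\pi}4,\ |\omega|\geq1\}$ and the arc of the unit circle
that joins them through $1$. We define
\begin{equation}\label{g}
g(Z,Y,p)=\sqrt{\frac{4\pi}{aY}}\;\frac{e^{-2Z}}{2\pi i}
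\int_{\Lambda_0}e^{\omega+Z^2/\omega}\,\Phi\Big(\frac{\omega}{aY}\Big)\,d\omega .
\end{equation}
If $\beta$ is a constant $b$, then Hankel's formula gives
\begin{equation}\label{const}
g=\sqrt{4\pi}\,(aY)^{b-\frac12}e^{-2Z}\psi_b(Z^2),\qquad
\psi_b(\xi)=\sum_{j\geq0}\frac{\xi^j}{j!\,\Gamma(j+b)} .
\end{equation}
The functions $\psi_b$ are those of~\cite{EM1}. They satisfy
$\cB_b\psi_b=\psi_b$ and $\psi_b'=\psi_{b+1}$ for all complex $b$.

\begin{proposition}\label{p.exact}
The function~\eqref{g} satisfies $\cM g=0$.
\end{proposition}
\begin{proof}
Let $\zeta>0$. The function $\Phi$ belonging to the pair $(\gamma(s),y)$, evaluated
at $J(s)$, equals $\exp(-\int_0^s\beta J'/J)$. We differentiate at $s=1$, and use
$J(1)=\zeta$ and $J'(1)=\kappa\zeta-a$, to get
\[
\cT\Phi=-\Big(\kappa-\frac a\zeta\Big)(\zeta\pa_\zeta+\beta_1)\Phi .
\]
This extends to complex $\zeta$ by analyticity. By~\eqref{transp},
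$(\cT-Y\pa_Y)\log(aY)=-\kappa$. Hence $F=(aY)^{-1/2}\Phi(\omega/aY)$ satisfies
\[
\big(\cT-Y\pa_Y+(\beta_1-\tfrac12)\kappa\big)F
=a^2Y\Big(\pa_\omega+\frac{\beta_1}{\omega}\Big)F .
\]
On the other hand,
\[
(\cB_{\beta_1}-1)e^{\omega+\xi/\omega}
=\Big(-\pa_\omega+\frac{\beta_1}\omega\Big)e^{\omega+\xi/\omega}.
\]
The two contributions to~\eqref{model} cancel after an integration by parts in
$\omega$.
\end{proof}

To describe the size of $g$ we put
\begin{equation}\label{m}
\begin{gathered}
\chi=\frac{Y}{1+Y},\qquad R=1+\frac{Y}{1+Z},\\
m=\Big(\frac{Y}{1+Z}\Big)^{\beta_0-\frac12}R^{\beta_1-\beta_0}\,
\frac{\beta_0+Y^\alpha+Z^2}{1+Y^\alpha+Z^2}.
\end{gathered}
\end{equation}
The last factor keeps the integral of $m$ over $y$ bounded as the weights tend to
zero. In what follows $Z\geq0$ and $Y>0$ are arbitrary, while $(\beta_0,p)$ ranges
over the values that arise from a fixed compact subset of $\Omega$ and from
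$0\leq\delta\leq1$. Derivatives in $p$ are Fr\'echet derivatives with $\beta_0$
held fixed.

\begin{definition}
A smooth function $g(Z,Y,p)$, depending also on $\beta_0$, is a \emph{profile} if
$e^{2Z}g$ is a smooth function of $Z^2$ and, for all $j,k,l\geq0$,
\begin{equation}\label{profile}
(Z+\sqrt\chi)^j\,Y^k\,\|\pa_Z^j\pa_Y^k\pa_p^l\,g\|\leq C_{jkl}(\log 2R)^l\,m .
\end{equation}
\end{definition}

The next two propositions are proved in the appendix.

\begin{proposition}\label{p.size}
The function~\eqref{g} is a profile. It satisfies
\begin{equation}\label{small}
g=\sqrt{4\pi}\,(aY)^{\beta_0-\frac12}e^{-2Z}
\big(B(0)\psi_{\beta_0}(Z^2)+O(\sqrt Y)\big)
\end{equation}
for bounded $Z$ and $Y$, and
\begin{equation}\label{large}
g=(aY/Z)^{\beta_0-\frac12}B(aY/Z)(1+o(1))
\end{equation}
as $Z\to\infty$, uniformly in the other variables. For each $c>0$ we have
$g\asymp m$ on the set where $Z\geq c$ or $\min(\beta_0,\beta_1)\geq c$.
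\end{proposition}

\begin{proposition}\label{p.super}
For $0<\e<1$ there are a profile $\bar g\asymp m$ and constants $c,C>0$ such that
\[
\cM\bar g\geq\big(cR^{1-\e}-3\alpha-C\phi\big)\bar g .
\]
\end{proposition}

\section{Estimates for the remaining terms}\label{s.pert}
The function $Eu$ need not satisfy the Neumann conditions, and the terms left over
in~\eqref{exact} can be as singular as $1/\rho_i$. One small correction removes
both defects. Let $\fm=\prod m_i$ and $R_*=\max R_i$. Note that $R_*\leq C/t$.

\begin{proposition}\label{p.lift}
Let $u$ be given by~\eqref{ansatz}, with any slow function $A$ and any profiles
$g_i$, and let $\cK\subset\Omega$ be compact. For small $t$, for $(x,y)$ near $\cK$,
and for $y\in\Sigma_\emptyset$, there is a function $U(t,x,y)$ that is smooth in
$(t,\rho,w)$, satisfies the Neumann conditions, and obeys
\begin{equation}\label{lift}
|U-Eu|\leq t|\log t|^CE\fm,\qquad
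\Big|(\pa_t-L)U-\frac{Eu^\sharp}{t}\Big|\leq|\log t|^CR_*E\fm .
\end{equation}
The derivatives $\rho_i\pa_iU$ and $\pa_wU$ are bounded by $t^{-C}E\fm$.
\end{proposition}
\begin{proof}
We first work in a coordinate box in which~\eqref{local} holds, and whose closure
meets only $H_1,\dots,H_k$. In this proof $\rho_i$ means $\rho_i(x)$. The boundary
layer at $H_i$ has width
\[
\ell_i=\frac{t}{\sqrt t+\rho_i(y)}\leq\sqrt t .
\]
By considering $Y_i\leq1$ and $Y_i\geq1$ separately, we find that
\begin{equation}\label{scales}
\frac{(\rho_i+\ell_i)\rho_i(y)}{t}\asymp Z_i+\sqrt{\chi_i},\qquad
\frac{t}{(\rho_i+\ell_i)^2}\leq\frac{\rho_i+\sqrt t+\rho_i(y)}{\rho_i+\ell_i}
\leq CR_i .
\end{equation}
Say that $h\in\cS$ if $h$, and each function obtained from it by applying a product
of the vector fields $t\pa_t$, $(\rho_i+\ell_i)\pa_i$, $\pa_w$, is bounded by
$|\log t|^C\fm$ for some $C$. By~\eqref{profile} and~\eqref{scales}, $u\in\cS$. We
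call a term \emph{negligible} if it is bounded by $|\log t|^CR_*\fm$.

\smallskip\noindent\emph{The error for $Eu$.}
Write $\pa_iu=\pa_i^fu+\pa_i^su$. Here $\pa_i^f=t^{-1}a_i\rho_i(y)\pa_{Z_i}$
differentiates only the explicit factor $\rho_i$ in $Z_i$, regarded as an
independent variable. The operator $\pa_i^s$ differentiates the functions $A$,
$a_j$, $p_j$, and the $\rho_j$ with $j>k$. All of these satisfy~\eqref{slow}, so
\[
\pa_i^su\in\rho_i\cS+\rho_i(y)\cS .
\]
An application of $\pa_i^f$ costs a factor $(\rho_i+\ell_i)^{-1}$. Thus
$\pa_i^f\pa_i^su$ is negligible, by~\eqref{scales}. So are $(\pa_i^s)^2u$ and
$L'u$. The terms of~\eqref{local} that contain only $\pa_i^f$ add up to
$t^{-1}a_i^2Y_i\cB^{(i)}u$. For $j>k$ the corresponding expression equals
$\rho_j^{-2}Z_j^2\cB^{(j)}u$, which is negligible. Therefore~\eqref{exact} gives
\begin{equation}\label{err1}
E^{-1}(\pa_t-L)(Eu)=\frac{u^\sharp}t-\sum_{i\leq k}\frac{2b_i-1}{4\rho_i}\,\pa_i^su
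+\text{negligible terms}.
\end{equation}

\smallskip\noindent\emph{The correction.}
On $H_i$ we have $\pa_i\phi=-2a_i\rho_i(y)$, by~\eqref{transp}. We also have
$\pa_Zg_i=-2g_i$ there, because $e^{2Z}g_i$ is even. These two contributions to the
normal derivative cancel, and
\begin{equation}\label{defect}
\pa_i(Eu)=E\,\pa_i^su\quad\text{on }H_i .
\end{equation}
Let $\pi_i$ be the projection that sets $\rho_i=0$, and let $\vartheta$ be a smooth
cutoff, equal to $1$ near $0$ and supported in $(-1,1)$. Define
\[
\cN_iF=\rho_i\,\vartheta(\rho_i/\ell_i)\,(\pa_iF)\circ\pi_i .
\]
The function $(1-\cN_i)F$ satisfies the Neumann condition on $H_i$, and the
operators $\cN_i$ commute. Hence
\[
E(u+v):=\prod_{i\leq k}(1-\cN_i)(Eu)
\]
satisfies all the Neumann conditions.

We claim that $v\in t\cS$. Where $\rho_i\leq\ell_i$ we have
$\fm\circ\pi_i\asymp\fm$. Indeed $Z_i\leq C\sqrt{\chi_i}$ there, and $\pi_i$ changes
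the other $Z_j$ by bounded factors and the $b_j(x)$ by $O(t)$. By~\eqref{slow}, the
function $(\phi-\phi\circ\pi_i)/t$ is bounded on this set, along with its
derivatives by the vector fields that define $\cS$. Now
\[
E^{-1}\cN_i(Eh)=\rho_i\,\vartheta(\rho_i/\ell_i)\,e^{(\phi-\phi\circ\pi_i)/t}
\Big(\pa_ih+\frac{2a_i\rho_i(y)}{t}h\Big)\circ\pi_i ,
\]
and $\ell_i\rho_i(y)\leq t$. So $E^{-1}\cN_iE$ preserves $\cS$. By~\eqref{defect} it
sends $u$ into $\ell_i\rho_i(y)\cS\subset t\cS$. This proves the claim.

\smallskip\noindent\emph{The error for $E(u+v)$.}
Apply~\eqref{conj} to $v$. Since $\cT\rho_i=O(\rho_i+\rho_i(y))$, the
inequalities~\eqref{scales} show that every term is negligible, except for those
that contain the coefficient $1/\rho_i$ of~\eqref{local}. Adding~\eqref{err1}, we
obtain
\[
E^{-1}(\pa_t-L)\big(E(u+v)\big)=\frac{u^\sharp}t
-\sum_{i\leq k}\frac{2b_i-1}{4\rho_i}\,h_i+\text{negligible terms},
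\]
where
\[
h_i=\pa_i^su+\pa_iv-t^{-1}v\,\pa_i\phi\ \in\ (\rho_i+\sqrt t+\rho_i(y))\,\cS .
\]
If $\rho_i\geq\ell_i$, then $h_i/\rho_i$ is negligible by~\eqref{scales}. The Neumann
condition and~\eqref{defect} say that $h_i=0$ on $H_i$. So if $\rho_i\leq\ell_i$, the
mean value theorem bounds $h_i/\rho_i$ by
$\ell_i^{-1}(\sqrt t+\rho_i(y))|\log t|^C\fm$, which is again negligible.

Finally, let $\varphi_\nu\in\CI(P)$ be a partition of unity subordinate to such
boxes, and put $U=\sum\varphi_\nu E(u+v_\nu)$. The commutators $[L,\varphi_\nu]$ sum
to zero, and they involve only the derivatives $\rho_i\pa_i$ and $\pa_w$. Since
$v_\nu\in t\cS$, the terms $E^{-1}[L,\varphi_\nu](Ev_\nu)$ are negligible.
\end{proof}

\section{The heat kernel of a general Kimura operator}\label{s.kernel}
From now on $A$ is the function~\eqref{ampl}. For $y\notin H_i$ we let $g_i$ and
$m_i$ be given by~\eqref{g} and~\eqref{m}, and put
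$\fw_i=y_i^{b_i(y)-1/2}(b_i(y)+y_i^\alpha)$. For $y\in H_i$ with $b_i(y)=0$ we set
\begin{equation}\label{bdry}
g_i=\sqrt{\frac{4\pi t}{a}}\,B(0)
=\sqrt{\frac{4\pi t}{a}}\exp\Big(-\int_0^1\beta\,\frac{J_1'}{J_1}\,ds\Big),
\qquad m_i=\sqrt t,\qquad\fw_i=1 .
\end{equation}
For $y\in H_i$ with $b_i(y)>0$ we set $g_i=m_i=\fw_i=0$. This defines
\[
K_t(x,y)=E\,A\prod_ig_i,\qquad\fm=\prod_im_i,\qquad\fw(y)=\prod_i\fw_i
\]
for $y$ in any stratum. On compact subsets of $\Omega$, and for small $t$,
\begin{equation}\label{crude}
|K_t|\leq CE\fm,\qquad t^C\fw\leq\fm\leq t^{-C}\fw .
\end{equation}
Fix a compact set $\cK\subset\Omega$, and numbers $0<\e<\frac16$ and $\eta>0$. Our
aim is to prove, for small $t$, two inequalities between measures in $y$:
\begin{align}
|\cQ_t(x,dy)-K_t\,d\sigma|&\leq Ct^{1-3\e}E\fm\,d\sigma
&&\text{where }(x,y)\in\cK,\label{goal1}\\
\cQ_t(x,dy)&\leq C_\eta\,e^{-(\phi-\eta)/t}\,\fw\,d\sigma
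&&\text{on }P\times P.\label{goal2}
\end{align}

\subsection*{The kernel in the interior}
We use Proposition~\ref{p.lift} twice, on a compact set to be chosen in a moment.
With $A$ and the profiles~\eqref{g} we have $u^\sharp=0$. Since
$|\log t|^CR_*\leq Ct^{-2\e}R_*^{1-\e}$, we obtain a function $U$ with
\[
|U-K_t|\leq t|\log t|^CE\fm,\qquad
|(\pa_t-L)U|\leq Ct^{-2\e}R_*^{1-\e}E\fm .
\]
Next take $\bar u=Ae^{C_1\phi}\prod\bar g_i\asymp\fm$, with the profiles of
Proposition~\ref{p.super}. Recall that $\cT\phi=2\phi$ and $3N\alpha=\frac14$. If
$C_1$ is large, then
\[
\bar u^\sharp\geq\big(cR_*^{1-\e}-\tfrac14\big)\bar u .
\]
Let $\bar U$ be the corrected function, and put $W=t^{1-3\e}\bar U$. As
$1-3\e>\frac12$, the derivative of the power of $t$ outweighs the term $-\frac14$.
So for small $t$,
\begin{equation}\label{barrier}
W\asymp t^{1-3\e}E\fm,\qquad
(\pa_t-L)W\geq c\,t^{-3\e}R_*^{1-\e}E\fm\geq|(\pa_t-L)U| .
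\end{equation}

The diagonal and the pairs $(\gamma(s),y)$, for $(x,y)\in\cK$ and $0\leq s\leq1$,
form a compact subset of $\Omega$. Choose $\varphi\in\CI(P\times P)$, with values in
$[0,1]$, equal to $1$ near this set and compactly supported in $\Omega$. We carry
out the construction above on the support of $\varphi$. Let $X$ be the closure of
$\{\varphi\neq1\}$. By~\eqref{barrier} and~\eqref{crude},
\[
\pm(\pa_t-L)\big(\varphi(U\pm W)\big)\geq-e_t,\qquad
e_t(x,y)=t^{-C}e^{-\phi/t}\,\fw(y)\,1_X(x,y).
\]
Let $h\geq0$ be smooth and compactly supported in the interior. The functions
$\int\varphi(U\pm W)h\,d\sigma(y)$ belong to $\cD$. They tend uniformly to $h$ as
$t\to0$. Indeed, $E$ is exponentially small off the diagonal, while near the
interior diagonal $\fm$ is bounded and~\eqref{large} gives
$A\prod g_i=1+O(d)+o(1)$. Since $h$ is arbitrary, \eqref{duhamel} shows that on
$\Sigma_\emptyset$
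\begin{equation}\label{compare}
|\cQ_t(x,dy)-\varphi U\,d\sigma|\leq
\Big(\varphi W+\int_0^t\!\!\int\cQ_{t-s}(x,dz)\,e_s(z,y)\,ds\Big)d\sigma .
\end{equation}

Let $D(x,y)$ be the minimum of $d(x,z)+d(z,y)$ over those $z$ with $(z,y)\in X$; if
there are none, the integral in~\eqref{compare} vanishes. On $X$ the distance is
bounded below. So, for small $\eta'>0$ and any $\lambda\geq0$,
\[
e_s(z,y)\leq C_{\eta'}\,e^{-(d(z,y)-\eta')^2/4s}\,\fw(y)\,1_X
\leq C_{\eta'}\,e^{\lambda^2s-\lambda(D-\eta')}e^{\lambda d(x,z)}\,\fw(y).
\]
Lemma~\ref{l.exp}, with $\lambda=(D-2\eta')/2t$, now bounds the integral
in~\eqref{compare} by
\[
C_{\eta'}\,e^{-(D-2\eta')^2/4t}\,\fw(y).
\]
We always have $D\geq d$. On $\cK$ we have $D\geq d+c$ with $c>0$, by compactness,
since $d(x,z)+d(z,y)=d(x,y)$ only if $z$ lies on $\gamma$. In view
of~\eqref{crude}, this proves~\eqref{goal1} and~\eqref{goal2} on $\Sigma_\emptyset$.

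\subsection*{The kernel on the boundary strata}
Apply what we have proved to $L^\delta$, with $\delta>0$. By Lemma~\ref{l.nomass},
\eqref{goal2} holds on all of $P$ for almost every small $t$. Testing against
continuous functions, we see that it holds for every small $t$. So
$\cQ^\delta_t(x,\cdot)$ does not charge $\pa P$, and both inequalities hold for
$L^\delta$ on all of $P$.

As $\delta\to0$, mass collects on the boundary. The limit needs some care, because
at a corner each weight depends on all the coordinates. For non-negative Lipschitz
functions $b_1,\dots,b_k$ on a cube $[0,l]^k$, with $l\leq1$, consider the measure
\[
\nu_b=\prod_{i=1}^k\Big(b_i(y)\,y_i^{b_i(y)-1}dy_i+1_{\{b_i(y)=0\}}\,\delta_0(dy_i)\Big).
\]
The product is to be expanded into one term for each stratum of the cube.

\begin{lemma}\label{l.mass}
Let $|b|=\sum b_i(0)$. For $0<l'\leq l$,
\begin{equation}\label{mass}
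\nu_b([0,l']^k)=(l')^{|b|}+O(\sqrt{l'}),
\end{equation}
with a constant that depends only on $k$ and on bounds for the $b_i$ and their
Lipschitz constants. Moreover $\nu_{b+\delta}\to\nu_b$ weakly as $\delta\to0^+$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. The origin has mass $1$ if
$|b|=0$, and mass $0$ otherwise. Almost every other point has a unique largest
coordinate $y_j=s$. At such a point
\[
b_j(y)s^{b_j(y)-1}=b_j(0)s^{b_j(0)-1}+O(1),
\]
because $\beta\mapsto\beta s^\beta$ is Lipschitz on $[0,\infty)$, uniformly in
$s\leq1$. The other coordinates range over $[0,s]^{k-1}$. By induction they
contribute the mass $s^{|b|-b_j(0)}+O(\sqrt s)$. Summing over $j$, we find that the
complement of the origin has mass
\[
\int_0^{l'}\big(|b|s^{|b|-1}+O(s^{-1/2})\big)\,ds ,
\]
which proves~\eqref{mass}.

Now let $f$ be continuous, and decompose $\int f\,d\nu_{b+\delta}$ in the same way.
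The part where $s>l'$ converges as $\delta\to0$, by induction and bounded
convergence. By~\eqref{mass} the rest is $f(0)(l')^{|b|+k\delta}+o(1)$ as $l'\to0$,
uniformly in $0\leq\delta\leq1$. Let $\delta\to0$ and then $l'\to0$.
\end{proof}

Fix $t$ and $x$. In the interior, each of the factors $g_i$, $m_i$, $\fw_i$ for
$L^\delta$ has the form
\[
y_i^{b_i(y)+\delta-\frac12}\big((b_i(y)+\delta)\,c_i+y_i^\alpha\,c_i'\big),
\]
with $c_i$ and $c_i'$ continuous in $(\delta,y)$ up to the boundary. For $m_i$ and
$\fw_i$ this is clear. For $g_i$ it follows from~\eqref{small}, with
$c_i=\sqrt{4\pi}(a/t)^{\beta_0-1/2}B(0)/\Gamma(1+\beta_0)$. In each case the value of
$c_i$ where $y_i=b_i(y)=\delta=0$ is the one prescribed in~\eqref{bdry}.

In coordinates $(y_1,\dots,y_k,w)$ there is one positive continuous function $G$ such
that
\[
d\sigma=G\prod_{i\leq k,\ i\notin I}y_i^{-1/2}dy_i\;dw\quad\text{on each }\Sigma_I,
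\]
because the vectors $2\nabla\rho_i$, $i\in I$, are orthonormal along $\Sigma_I$.
Expand the product of the factors with $i\leq k$. In each term, integrate first
over the variables that carry a factor $c_i$, and apply Lemma~\ref{l.mass}. Each of
the other $y_i$ comes with the integrable majorant $y_i^{\alpha-1}$, so dominated
convergence applies. We conclude that the measures $K_t\,d\sigma$, $E\fm\,d\sigma$
and $\fw\,d\sigma$ for $L^\delta$ converge weakly to those for $L$, locally where
they are defined, and that $\fw\,d\sigma$ is finite.

The measures $\cQ^\delta_t(x,\cdot)$ converge weakly as well. Our constants do not
depend on $\delta$, and we may begin with a compact neighborhood of $\cK$ in place of
$\cK$. Hence~\eqref{goal1} and~\eqref{goal2} hold for $L$. For larger times the
semi-group property gives $\cQ_t(x,dy)\leq C\fw\,d\sigma$. We have proved our main
result. To state it, let
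\[
P_0=\{y\in P:\ b_i(y)=0\text{ whenever }y\in H_i\}.
\]

\begin{theorem}\label{t.main}
Let $L$ be any generalized Kimura operator on $P$. For all $t>0$ and $x\in P$ we have
$\cQ_t(x,dy)=q_t(x,y)\,d\sigma(y)$, where $q_t(x,\cdot)$ vanishes outside $P_0$. Let
$\cK\subset\Omega$ be compact, and let $\e,\eta>0$. There are $C,t_0>0$ such that,
for $t\leq t_0$, all $x$, and $\sigma$-almost every $y$,
\begin{align*}
|q_t(x,y)-K_t(x,y)|&\leq C\,t^{1-\e}\,t^{-n/2}e^{-d(x,y)^2/4t}\prod_im_i
&&\text{on }\cK,\\
q_t(x,y)&\leq C\,e^{-(d(x,y)^2-\eta)/4t}\,\fw(y)&&\text{on }P\times P .
\end{align*}
\end{theorem}

\begin{remark}\label{r.rel}
Fix $c>0$. By Proposition~\ref{p.size} we have $K_t\asymp E\fm$, and hence
$q_t=(1+O(t^{1-\e}))K_t$, on the part of $\cK$ where for each $i$ one of the
following holds:
\[
y\in H_i,\qquad x_iy_i\geq ct^2,\qquad\min(b_i(x),b_i(y))\geq c .
\]
For general weights we do not claim a relative estimate on the remaining set, where
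$K_t$ can vanish.
\end{remark}

\subsection*{Clean operators}
When $L$ is clean the remaining set can be handled by a Doob transform. Put
$u_i=y_i/(t+\sqrt{x_iy_i})$.

\begin{theorem}\label{t.clean}
Suppose that each weight is either positive or identically zero. With $\cK$, $\e$,
$x$ and $y$ as above, and for small $t$,
\[
q_t(x,y)=\big(1+O(t^{1-\e})\big)K_t(x,y)\asymp
t^{-n/2}e^{-d(x,y)^2/4t}\prod_i\widetilde m_i
\]
on $\cK$, where
\[
\widetilde m_i=\begin{cases}
u_i^{\,b_i(y)-1/2}(1+u_i)^{b_i(x)-b_i(y)}&\text{if }b_i>0,\ y\notin H_i,\\
0&\text{if }b_i>0,\ y\in H_i,\\
(x_i/y_i)\,u_i^{3/2}&\text{if }b_i\equiv0,\ y\notin H_i,\\
\sqrt t&\text{if }b_i\equiv0,\ y\in H_i .
\end{cases}
\]
\end{theorem}
\begin{proof}
Let $T=\{i:b_i\equiv0\}$, and let $y\in\Sigma_I$. If $I\not\subset T$, everything
vanishes. Otherwise put $h=\prod_{j\in T\setminus I}r_j$. The function $Lh/h$ is
smooth, and
\[
h^{-1}L(hf)=L^hf+(Lh/h)f,\qquad L^h=L+2\nabla\log h .
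\]
The operator $L^h$ has the same metric and the same $V$ as $L$. Its weights equal $2$
for $j\in T\setminus I$ and are otherwise unchanged. For smooth $f\geq0$ and large
$C$, the functions $e^{\pm Ct}h\cQ_t^hf$ are a super-solution and a sub-solution for
$\pa_t-L$. So~\eqref{duhamel} gives $q_t(x,y)h(y)=e^{O(t)}h(x)q_t^h(x,y)$.
By~\eqref{const} and the identity $\psi_0(\xi)=\xi\psi_2(\xi)$, we also have
$K_t(x,y)h(y)=h(x)K_t^h(x,y)$ on $\Sigma_I$. Finally, $h>0$ on $\Sigma_I$, and
Remark~\ref{r.rel} applies to $L^h$ for every $y$ in this stratum.
\end{proof}

For positive weights, Molchanov's midpoint method~\cite{Mol} carries the result
across the cut locus. Consider the triples in $P$ with
$d(x,z)=d(z,y)=\frac12d(x,y)$. The pairs $(x,z)$ and $(z,y)$ that arise form a compact
subset of $\Omega$. Let $\cK\subset\Omega$ be a compact neighborhood of it.

\begin{corollary}
If the weights are positive, then uniformly on $P\times P$,
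\[
q_t(x,y)=\big(1+O(t^{1-\e})\big)\int_{\{z:\,(x,z),(z,y)\in\cK\}}
K_{t/2}(x,z)K_{t/2}(z,y)\,d\sigma(z).
\]
\end{corollary}
\begin{proof}
Write $q_t(x,y)=\int q_{t/2}(x,z)q_{t/2}(z,y)\,d\sigma(z)$. There is a $c>0$ such that
$2\phi(x,z)+2\phi(z,y)\geq\phi(x,y)+3c$ for the omitted $z$. By Theorem~\ref{t.main}
these contribute at most $Ce^{-(\phi+2c)/t}\fw(y)$. By Theorem~\ref{t.clean}
and~\eqref{crude}, a ball of small fixed radius about a midpoint contributes at least
$e^{-(\phi+c)/t}\fw(y)$ for small $t$. Now apply Theorem~\ref{t.clean} to the points
$z$ that remain.
\end{proof}

\subsection*{The simplex}
For the operator~\eqref{WF}, or any operator satisfying~\eqref{hyp2} with the same
second order part, take $r_i=x_i$. Then $M$ is a round sphere of radius $2$, and $P$
is an orthant in it. So $\Omega=P\times P$, and \emph{Theorems~\ref{t.main}
and~\ref{t.clean} hold at all pairs of points}. If
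$\cos\theta=\sum\sqrt{x_iy_i}$, then $d=2\theta$, and for every face
\[
J_0(s)=\frac{\sin((1-s)\theta)}{\sin\theta},\qquad
J_1(s)=\frac{\sin(s\theta)}{\sin\theta},\qquad a=\frac{\theta}{\sin\theta}.
\]
Define smooth functions $s_i$ by $Lx_i=b_i+x_is_i$. Then~\eqref{split} gives
$Vx_i=x_i(s_i+\sum_jb_j)$. The metric is $\sum dx_i^2/x_i$, and~\eqref{ampl} becomes
\[
A=\Big(\frac{\theta}{\sin\theta}\Big)^{\frac{n-1}2}
\exp\Big(-\frac12\int_\gamma\sum_is_i\,dx_i\Big).
\]
On $\Sigma_I$ the measure $\sigma$ is $\prod_{i\notin I}y_i^{-1/2}$ times Lebesgue
measure. In particular we obtain the

\begin{corollary}
If all the mutation rates in~\eqref{WF} are positive, then for any selection and
small $t$ the transition density with respect to Lebesgue measure is comparable,
uniformly on the simplex, to
\[
t^{-n/2}e^{-\theta^2/t}\prod_{i=1}^{n+1}
\frac{y_i^{\,b_i(y)-1}}{(t+\sqrt{x_iy_i})^{b_i(y)-1/2}}
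\Big(1+\frac{y_i}{t+\sqrt{x_iy_i}}\Big)^{b_i(x)-b_i(y)} .
\]
\end{corollary}

For constant weights the last factor disappears, and without selection we recover the
short time bounds of~\cite{NSS,NSS2,Han} on the simplex.

\section{Stationary measures and long time asymptotics}\label{s.long}
We return to arbitrary weights. A \emph{closed stratum} is the closure of a connected
component of some $\Sigma_I$. We call it \emph{tangent} if $b_i$ vanishes identically
on it for every $i\in I$; thus $P$ itself is tangent. A tangent closed stratum is
\emph{terminal} if it contains no smaller one. For~\eqref{WF} the terminal strata are
the faces spanned by the closed communicating classes of the matrix $(\mu_{ij})$.

A closed set $F\subset P$ is \emph{invariant} if $\cQ_t(x,F)=1$ for all $x\in F$ and
$t>0$. The proof of the next lemma adapts an argument of Bony~\cite{Bony}.

\begin{lemma}\label{l.inv}
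A closed set is invariant if and only if it is a union of tangent closed strata.
\end{lemma}
\begin{proof}
Given a tangent closed stratum $S\neq P$, choose $r\in\CI(P)$, positive off $S$ and
equal to $\sum_{i\in I}r_i$ near $S$. Then $Lr\leq Cr$, so $\cQ_tr\leq e^{Ct}r$, and
$S$ is invariant.

Conversely, let $F$ be invariant. If $f$ is smooth and $f|_F$ has a local maximum at
$x$, then $Lf(x)\leq0$. Applying this to $e^{\lambda f}$, for large $\lambda$, gives
$|\nabla f(x)|=0$. Suppose that $F$ meets a component of $\Sigma_I$ but does not
contain it. Then some closed coordinate ball $\{|w-w_0|\leq c\}$ in this component
meets $F$ at just one point $x_*$, on its boundary. As $j\to\infty$, the functions
$-|w-w_0|^2-j\sum_{i\in I}r_i$ have local maxima on $F$ at points tending to $x_*$.
Their gradients in $M$ do not vanish at these points, which is a contradiction.

So $F$ is a union of closed strata. Let $S$ be a maximal one, the closure of a
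component of $\Sigma_I$. Near a point $x$ of this component $F$ coincides with $S$.
For $i\in I$ the function $r_i|_F$ then has a local maximum at $x$, and $b_i(x)=0$.
\end{proof}

The terminal strata $S_1,\dots,S_l$ are therefore the minimal non-empty invariant
sets. In particular they are disjoint. For clean operators the null-space is
described in~\cite{EM2}. The following result answers the questions about the
null-space and the stationary measures raised in~\cite{EP}.

\begin{theorem}\label{t.long}
Let $L$ be any generalized Kimura operator. Each $S_j$ carries exactly one stationary
probability measure $\varpi_j$, and $S_j$ is its support. The null-space of the
generator has a basis $h_1,\dots,h_l$ with $h_j=\delta_{jk}$ on $S_k$. There are
$c,C>0$ such that, in total variation,
\[
\sup_{x\in P}\Big\|\cQ_t(x,\cdot)-\sum_jh_j(x)\varpi_j\Big\|\leq Ce^{-ct}.
\]
Every stationary probability measure is a convex combination of the $\varpi_j$, and is
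bounded by $C\fw\,d\sigma$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t.main}, $\cQ_t(x,\cdot)\leq C_t\nu$ for the finite measure
$\nu=\fw\,d\sigma$. A bounded sequence $f_k$ in $\cC^0(P)$ has a subsequence that
converges weakly in $L^2(\nu)$. Along it $\cQ_tf_k$ converges pointwise and boundedly,
hence in $L^1(\nu)$, and so $\cQ_{2t}f_k$ converges uniformly. Thus $\cQ_t$ is compact
for $t>0$.

Suppose that $\cQ_th=e^{i\lambda t}h$, with $\lambda$ real and $\max|h|=1$. If
$|h(x)|=1$, then $h=e^{i\lambda t}h(x)$ almost everywhere for $\cQ_t(x,\cdot)$. So
$F=\{|h|=1\}$ is invariant, and all the powers of $h|_F$ are eigenfunctions of the
compact semi-group induced on $\cC^0(F)$. This forces $\lambda=0$. The eigenvalue $0$
is semisimple, because $\cQ_t$ is a contraction. The spectral decomposition of compact
semi-groups~\cite[\S V.3]{EN} now gives $\|\cQ_t-\Pi\|\leq Ce^{-ct}$, where $\Pi$ is a
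projection onto the null-space.

If $h$ is real and in the null-space, then the set where $h$ attains its maximum over
a given invariant set is again invariant. Hence $h$ is constant on each $S_j$, and is
determined by these constants. Take $f_j\in\cC^0(P)$ equal to $\delta_{jk}$ on $S_k$.
Then the functions $h_j=\Pi f_j$ are the required basis, and
$\Pi f=\sum h_j\varpi_j(f)$, where $\varpi_j(f)$ is the value of $\Pi f$ on $S_j$. Each
$\varpi_j$ is a stationary probability measure on $S_j$. Its support is invariant, and
so equals $S_j$. Finally, any stationary measure is fixed by the transpose of $\Pi$,
and inherits the bound on $\cQ_1(x,\cdot)$.
\end{proof}

\section{The adjoint semi-group}\label{s.adj}
The forward Kolmogorov equation is solved by the dual semi-group $\cQ_t'$ on finite
measures. This is strongly continuous only on the closed subspace
\[
\mathfrak M^\odot=\{\nu:\ \|\cQ_t'\nu-\nu\|\to0\text{ as }t\to0\};
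\]
see~\cite{HP}. In one dimension it is shown in~\cite{EM1} that this subspace consists
of $L^1$ together with point masses at the endpoints where the weight vanishes. The
general statement is as follows.

\begin{theorem}
For any generalized Kimura operator, $\mathfrak M^\odot=L^1(P_0,d\sigma)$.
\end{theorem}
\begin{proof}
By Theorem~\ref{t.main}, $\cQ_t'$ maps every measure into the closed subspace
$L^1(P_0,d\sigma)$. This gives one inclusion. For the other it is enough to treat
$\nu=1_F\,d\sigma$, with $F$ a compact subset of $P_0\cap\Sigma_I$. For nearby points
$x,y\in F$, Theorem~\ref{t.main}, \eqref{large} and~\eqref{bdry} give
\[
q_t(x,y)=(4\pi t)^{-(n-|I|)/2}e^{-d^2/4t}\big(1+O(d)+o(1)\big).
\]
Let $t\to0$ along a sequence. By Lebesgue's density theorem on $\Sigma_I$, the density
$\int_Fq_t(x,y)\,d\sigma(x)$ of $\cQ_t'\nu$ has lower limit at least $1$ at almost
every $y\in F$. Since $\cQ_t'\nu$ and $\nu$ are positive measures with the same total
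mass, $\|\cQ_t'\nu-\nu\|\to0$.
\end{proof}

\appendix
\section{Appendix}

\noindent{\it Proof of Proposition~\ref{p.size}.}
In the sector $|\arg\eta|\leq3\pi/4$ we have $|\eta J_0+J_1|\asymp|\eta|(1-s)+s$. This
lies between $\min(s,1-s)(1+|\eta|)$ and $1+|\eta|$, and so
\[
\log B(\eta)=(\beta_1-\beta_0)\log(1+|\eta|)+O(1).
\]
The function $\log B$ is linear in $\beta'$. All derivatives of positive order of
$\log(\eta J_0+J_1)$ with respect to $\log\eta$, $j_0$ and $j_1$ are bounded. Therefore
\begin{equation}\label{Best}
\|(\eta\pa_\eta)^k\pa_p^lB\|\leq C(1+|\eta|)^{\beta_1-\beta_0}\log^l(2+|\eta|).
\end{equation}
Moreover $\log(1+\eta J_0/J_1)$ and its derivatives of the same kind are
$O(\sqrt{|\eta|/s})$. So, for bounded $\eta$,
\begin{equation}\label{Bzero}
\|(\eta\pa_\eta)^k\pa_p^l(B(\eta)-B(0))\|\leq C\sqrt{|\eta|}.
\end{equation}

Suppose that $Z\geq1$. We deform the contour to $Z\Lambda_0$ and rescale, to get
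\[
g=\sqrt{4\pi Z}\Big(\frac{aY}{Z}\Big)^{\beta_0-\frac12}\frac1{2\pi i}
\int_{\Lambda_0}e^{Z(\omega-1)^2/\omega}\,\omega^{-\beta_0}
B\Big(\frac{aY}{Z\omega}\Big)d\omega .
\]
On $\Lambda_0$ the real part of $(\omega-1)^2/\omega$ is at most
$-c|\omega-1|^2/|\omega|$. So the exponential absorbs the factors produced by
$Z\pa_Z$, as well as any power of $|\omega|$, and its integral is $O(Z^{-1/2})$.
With~\eqref{Best} this proves~\eqref{profile}. Since $\eta\pa_\eta\log B$ is bounded,
Laplace's method gives~\eqref{large}.

For bounded $Z$ we use
\[
e^{2Z}g=\sqrt{4\pi}\,(aY)^{\beta_0-\frac12}\frac1{2\pi i}
\int_{\Lambda_0}e^{\omega+Z^2/\omega}\omega^{-\beta_0}B(aY/\omega)\,d\omega .
\]
If $Y\geq1$, then~\eqref{profile} follows from~\eqref{Best}. If $Y$ is bounded,
then~\eqref{Bzero} gives~\eqref{small}, and the remainder stays $O(\sqrt Y)$ under
$\pa_Z$, $Y\pa_Y$ and $\pa_p$. Since $\psi_{\beta_0}(0)=O(\beta_0)$, we have
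\begin{equation}\label{psismall}
(Z+\sqrt\chi)^j\,|\pa_Z^j[\psi_{\beta_0}(Z^2)]|\leq C_j(\beta_0+Z^2+Y)
\end{equation}
in this range. This completes the proof of~\eqref{profile}.

For the lower bound it suffices to show that $g/m$ has a positive lower limit along
any sequence in the given set for which $(\beta_0,p)$ converges and $Z,Y$ converge in
$[0,\infty]$. If $Z\to\infty$, this follows from~\eqref{large}. Suppose that $Z$ has a
finite limit. By hypothesis $\psi_{\beta_0}(Z^2)$ and $\psi_{\beta_1}(Z^2)$ then have
positive limits. If $Y\to0$ we use~\eqref{small}. If $Y\to\infty$, dominated
convergence shows that $(aY)^{1/2-\beta_1}g$ tends to the limiting value of
\[
\sqrt{4\pi}\,e^{-2Z}\psi_{\beta_1}(Z^2)\exp\int_0^1\beta'\log J_0\,ds ,
\]
which is positive.

In the remaining case we must show that $g>0$ at a point where $Y>0$, and where
$\beta_0>0$ or $Z>0$. Put $z=Z^2/aY$. Then $g$ is a positive multiple of $F(aY)$, where
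\[
F(v)=\frac1{2\pi i}\int_{\Lambda_0}e^{v\zeta}e^{z/\zeta}\Phi(\zeta)\,d\zeta .
\]
The function $\tau=J_1/(J_0+J_1)$ increases from $0$ to $1$, since the Wronskian is
positive. With $\zeta=1+\lambda$,
\[
e^{z/\zeta}\Phi(\zeta)=\Phi(1)\,e^{z/(1+\lambda)}
\exp\Big(-\int_0^1\frac{\beta\lambda}{1+\lambda\tau}\,d\tau\Big).
\]
As $\beta\geq0$ and $\lambda/(1+\lambda\tau)$ is a Bernstein function, this is the
Laplace transform of a positive measure on $[0,\infty)$. It equals
$B(0)\zeta^{-\beta_0}+O(|\zeta|^{-1/2})$ at infinity in the sector, so by Laplace
inversion the measure has density $e^{-v}F(v)$ on $(0,\infty)$.

If $\beta_0>0$, we can split off from the last exponential a factor
$(1+\lambda\tau_0)^{-\beta_0/2}$, with $\tau_0>0$ small. If $z>0$, we keep only the term
$z/(1+\lambda)$ in the series for $e^{z/(1+\lambda)}$. In either case our measure
dominates the convolution of a gamma density with a positive measure whose transform
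decays no faster than a power. The latter measure has $0$ in its support. Hence $F>0$
on $(0,\infty)$.
\hfill$\Box$

\bigskip
\noindent{\it Proof of Proposition~\ref{p.super}.}
We use an exponent that moves from $\beta_0$ to $\beta_1$ as $Y$ grows. Put
\[
\bbeta=\beta_0+\chi(\beta_1-\beta_0),\qquad\Lambda=(1+\xi+Y^2)^{1/2},\qquad
G=Y^{\beta_0-\frac12}\Lambda^{\bbeta-\beta_0},
\]
and
\[
f_1=G\,\psi_{\bbeta}(\xi),\qquad f_2=\chi^\alpha G,\qquad
f_3=\chi^\alpha G\,\Lambda^{-\e}\psi_{\bbeta-\e}(\xi).
\]
We shall take $\bar g=e^{-2Z}(f_1+f_2-c_0f_3)$, with $c_0>0$ small.

\smallskip\noindent\emph{Size.}
The contour integrals above, with $B=1$, show that $(1+\xi)^{b/2}e^{-2Z}\psi_b(\xi)$
is $O((1+Z)^{1/2})$, together with its derivatives by $(1+Z)\pa_Z$. This is locally
uniform in complex $b$, so by Cauchy's estimate it also holds for derivatives in $b$.
For bounded $b\geq0$ we have
\[
\psi_b(\xi)\asymp(1+Z)^{\frac12-b}e^{2Z}\min(1,b+\xi).
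\]
Note that $\Lambda\asymp(1+Z)R$, and that $(1-\chi)\log2R$ is bounded, so
$R^{\bbeta}\asymp R^{\beta_1}$. Let $f=f_1+f_2$ and $\Psi=G(1+Z)^{1/2-\bbeta}e^{2Z}$.
Then
\begin{equation}\label{sizes}
f\asymp e^{2Z}m,\qquad|f_3|\leq C\chi^\alpha\Psi\leq C'f,\qquad
f\asymp\chi^\alpha\Psi\ \text{ if }Y\geq1 .
\end{equation}
Each derivative with respect to $\bbeta$ costs a factor $\log2R$, measured against
$\Psi$ for $f_1$ and against $\chi^\alpha\Psi$ for $f_2$ and $f_3$. Since
$Y\pa_Y\bbeta=\chi(1-\chi)(\beta_1-\beta_0)$, these bounds give~\eqref{profile} for
$\bar g$ when $\max(Z,Y)\geq1$. When $Z,Y\leq1$ we have
\[
e^{2Z}\bar g=Y^{\beta_0-\frac12}\big(\psi_{\beta_0}(\xi)+O(Y^\alpha)\big),
\]
with a remainder that is stable under $\pa_Z$, $Y\pa_Y$ and $\pa_p$. So~\eqref{profile}
follows from~\eqref{psismall}.

\smallskip\noindent\emph{The inequality.}
Let $\widetilde\cM=e^{2Z}\cM e^{-2Z}$ be the operator in square brackets
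in~\eqref{model}. The quantities $\beta_1-\beta_0$, $\cT\beta_1$ and $\kappa-1$ are
$O(d)$. Hence
\[
\bbeta-\beta_0=Y(\beta_1-\bbeta)=O(d\chi),\qquad(\cT-Y\pa_Y)\bbeta=O(d\chi),
\]
and the operator $-Y\pa_Y+(\beta_1-\frac12)\kappa$ multiplies $Y^{\beta_0-1/2}$ by $O(d)$.
For bounded real $k$ and $b$, the equation for $\psi_b$ and the inequality
$Y(1+Z)\leq C\Lambda^2$ give
\[
Y(\cB_{\beta_1}-1)(\Lambda^k\psi_b)=Y(\beta_1-b)\Lambda^k\psi_{b+1}
+O(|k|)\,\Lambda^k(1+Z)^{\frac12-b}e^{2Z}.
\]
Similarly $Y(\cB_{\beta_1}-1)\Lambda^k=(-Y+O(|k|))\Lambda^k$. Combining these facts, we
find that
\begin{align*}
\widetilde\cM f_1&=O(d\log2R)\,f,\\
\widetilde\cM f_2&=\big(a^2Y-\alpha(1-\chi)\big)f_2+O(d\log2R)\,f,\\
\widetilde\cM f_3&=-\e\,a^2Y\chi^\alpha G\,\Lambda^{-\e}\psi_{\bbeta+1-\e}(\xi)+O(\log2R)\,f .
\end{align*}
The first term on the last line is comparable to $-(R-1)R^{-\e}\chi^\alpha\Psi$. If
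$R\geq2$, then $Y\geq1$. So~\eqref{sizes} shows that, for all $R$,
\[
-\widetilde\cM f_3\geq(c_2R^{1-\e}-C_2)f
\]
with positive constants $c_2,C_2$. Choose $c_0$ so that $c_0C_2\leq\alpha$ and
$c_0|f_3|\leq f/3$. Then $\bar g\asymp m$, and
\[
\cM\bar g\geq\big(\tfrac34c_0c_2R^{1-\e}-3\alpha-Cd\log2R\big)\bar g .
\]
Since $(\log2R)^2\leq CR^{1-\e}$, we have
$Cd\log2R\leq\frac14c_0c_2R^{1-\e}+C'd^2$. This gives the stated inequality.
\hfill$\Box$

\end{document}
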